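\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{remark}[definition]{Remark}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\pf}{\noindent{\it Proof.}\ \ }
\newcommand{\Z}{{\bf Z}}
\newcommand{\C}{{\bf C}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cR}{{\cal R}}
\newcommand{\uK}{\underline{K}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Fix}{\operatorname{Fix}}

\title{The Rohlin Property for Actions of\\ Amenable Groups with Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Rohlin type theorem for all countable amenable groups. It concerns strongly outer actions on unital simple separable nuclear $C^*$-algebras that are approximately divisible and have a trace. The central sequence algebra of every such action contains a zero-dimensional dynamical system with locally finite stabilizers. The least isotropy that can be achieved is determined by the restrictions of the action to finite subgroups. This gives Rohlin towers with no remainder, without any assumption on torsion. On a UHF algebra, an action has the Rohlin property exactly when each of its automorphisms has it. For $\Z^N$-actions on UHF algebras we also determine all possible heights of periodic towers.
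\end{abstract}

\section{Introduction}

The Rohlin type theorems of A.~Connes \cite{connes} and A.~Ocneanu \cite{ocneanu} apply to all outer actions of countable amenable groups on the AFD ${\rm II}_1$ factor. For $C^*$-algebras the towers have to add up to the unit in norm, and less is known. A.~Kishimoto \cite{kis1,kis2} showed that for $\Z$-actions on UHF algebras the Rohlin property is equivalent to uniform outerness. H.~Nakamura \cite[Theorem 3]{nakamura} proved this for $\Z^2$, and H.~Matui \cite{matui} for $\Z^N$ when the UHF algebra is of infinite type. For general amenable groups Matui and Y.~Sato \cite{ms2} studied a weak Rohlin property, in which the towers consist of positive elements and leave a tracially small remainder. Recently E.~Gardella \cite{gardella} classified strongly outer actions on stably finite classifiable algebras, and showed that they absorb the Bernoulli shift on the Jiang--Su algebra ${\cal Z}$.

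The aim of this paper is to extend Nakamura's theorem to every countable amenable group. Its statement has to change in the presence of torsion, because the Rohlin property of a finite group action meets $K$-theoretic obstructions \cite{izumi}. We show that the finite subgroups account for all obstructions.

In Section 2 we define the Rohlin property relative to a family $\cH$ of finite subgroups, whose members are the permitted isotropy groups. The main theorem says that a strongly outer action has this property if and only if its restrictions to finite subgroups have it. When $\cH$ consists of all finite subgroups the condition is empty, so the theorem applies to every strongly outer action. When $\cH$ is trivial it characterizes the Rohlin property itself. Infinite torsion groups are included, and the trace space is arbitrary.

The proof lifts a subshift from the tracial central sequence algebra. Lifting along the trace-kernel extension is C.~Schafhauser's method \cite{schafhauser}. An equivariant form appears in \cite{gardella}, building on \cite{gs}, and we prove the version for central sequences that we need. The new point is the choice of the subshift. It consists of colourings of the group, and its $KK^G$-obstruction vanishes because certain complexes of partial colourings have homology only in the top degree. For proper colourings such a connectivity theorem is due to A.~Engstr\"om \cite{engstrom}. The resulting filtration of $K$-theory is modelled on the computation for full shifts in \cite{cekn}.

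In Section 3 we deduce that every strongly outer action has towers with F{\o}lner shapes whose levels add up to $1$. The base of each tower is fixed by a finite subgroup.

In Section 4 we turn to UHF algebras. We extend Nakamura's elementwise criterion \cite[Corollary 4]{nakamura} from $\Z^2$ to all amenable groups. For $\Z^N$ we find exactly which heights of periodic towers occur. In particular Nakamura's theorem holds in its original form for every $N$, and two towers suffice.

Two recent preprints are used. We need \cite{gardella} only for algebras with more than one trace, and the comparison theorem of E.~Glasner and C.~Liu \cite{gl} only in Section 3.

\section{Rohlin type theorem}

Throughout, $G$ is a countable amenable group and $\alpha$ is an action of $G$ on a $C^*$-algebra $A$. We assume that $A$ is unital, simple, separable, nuclear and approximately divisible \cite{bkr}, and that $T(A)\neq\emptyset$. UHF algebras and all other infinite-dimensional simple unital AF algebras are examples. Such an $A$ is ${\cal Z}$-stable \cite{tw}.

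Fix a free ultrafilter $\omega$, let $A_\omega$ be the norm ultrapower, and put
\[
F=A_\omega\cap A',\qquad
\|(x_n)\|_2=\lim_{n\to\omega}\sup_{\tau\in T(A)}\tau(x_n^*x_n)^{1/2},
\]
\[
J=\{x\in F\mid \|x\|_2=0\},\qquad M=F/J .
\]
The induced actions are again written $\alpha$. A {\sl $G$-space} is a nonempty compact metrizable zero-dimensional space with an action of $G$. A {\sl family} is a nonempty set of finite subgroups of $G$ closed under conjugation and under passing to subgroups.

\begin{definition}\label{def}{\rm
Let $\cH$ be a family. The action $\alpha$ has the {\sl $\cH$-Rohlin property} if there is a unital equivariant homomorphism $C(X)\to F$, where $X$ is a $G$-space in which every finitely generated subgroup of every stabilizer belongs to $\cH$. When $\cH$ contains only the trivial group, so that $X$ is free, we speak of the {\sl Rohlin property}. For the restriction of $\alpha$ to a subgroup we use the members of $\cH$ contained in that subgroup.}
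\end{definition}

\begin{remark}\label{rem}{\rm
If $G$ is finite, we can replace $X$ by a finite $G$-set, by taking a fine invariant clopen partition. So the Rohlin property is then that of \cite{izumi}. For $G=\Z^N$, the definition in \cite{nakamura} asks for unital equivariant homomorphisms $C(Y)\to F$, where $Y=\bigsqcup_r\Z^N/m^{(r)}\Z^N$ is finite and the entries of the $m^{(r)}\in{\bf N}^N$ are arbitrarily large. A product of such sets is free, so that definition implies ours by (F1) below. On UHF algebras the two agree, by Theorem \ref{periodic}.}
\end{remark}

Recall that $\alpha$ is {\sl strongly outer} if, for each $g\neq1$ and each $\alpha_g$-invariant $\tau\in T(A)$, the extension of $\alpha_g$ to $\pi_\tau(A)''$ is outer. On a UHF algebra this means that each $\alpha_g$, $g\ne1$, is uniformly outer \cite[Theorem 4.5]{kis2}.

\begin{theorem}\label{main}
Let $\alpha$ be strongly outer and let $\cH$ be a family. The following are equivalent.
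\begin{list}{}{}
\item[{\rm (1)}] $\alpha$ has the $\cH$-Rohlin property.
\item[{\rm (2)}] The restriction of $\alpha$ to each finite subgroup has the $\cH$-Rohlin property.
\end{list}
\end{theorem}

The largest and the smallest family give the following.

\begin{corollary}\label{cor}
{\rm (1)} If $\alpha$ is strongly outer, there is a unital equivariant homomorphism $C(X)\to F$ for some $G$-space $X$ with locally finite stabilizers.

\noindent{\rm (2)} $\alpha$ has the Rohlin property if and only if it is strongly outer and its restriction to each finite subgroup has the Rohlin property.
\end{corollary}

In (1) the one-point space serves for each finite subgroup. For (2), note that the Rohlin property gives, for $g\ne1$, projections $e_i\in F$ with $\sum e_i=1$ and $e_i\alpha_g(e_i)=0$. If $\alpha_g$ were inner on $\pi_\tau(A)''$, every $e_i$ would have trace zero with respect to $\tau$, which is absurd.

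Condition (1) of Theorem \ref{main} clearly implies (2). For the converse we first prove a lifting lemma, and then construct a $G$-space to which it applies. We use three standard facts.

\begin{list}{}{}
\item[(F1)] Consider countably many equations for bounded elements of $F$, expressed by $\|\cdot\|$, $\|\cdot\|_2$ and the $\alpha_g$. If every finite subsystem has approximate solutions, then the system has a solution \cite[Lemma 3.1]{kr}. Also, by reindexing, a unital equivariant homomorphism from a separable algebra into $F$ can be replaced by one whose range commutes with a given separable set.
\item[(F2)] For each separable invariant subalgebra $D\subset F$ there is a $G$-fixed positive contraction $e\in J\cap D'$ with $ex=x$ for $x\in D\cap J$. This follows from (F1) by averaging a quasicentral approximate unit over F{\o}lner sets; see \cite{kr,szabo}.
\item[(F3)] (Property (SI), \cite{ms1,kr}.) Let $e\in J$ and $f\in F$ be positive contractions. Suppose that $\tau(f^k)$ is bounded away from $0$, uniformly in $k$ and in the limit trace $\tau$. Then there is $s\in F$ with $s^*s=e$ and $fs=s$.
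\end{list}

Until the end of the proof $\alpha$ is strongly outer. Let $\cR$ be the AFD ${\rm II}_1$ factor, and let $\cR_G=\overline{\bigotimes}_G\cR$ carry the Bernoulli shift.

\begin{lemma}\label{tracial}
Let $\cR_1$ be a copy of $\cR_G$ or, if $A$ has a unique trace, a copy of $\cR$ with any action of $G$. Then $\cR_1\overline{\otimes}\cR_G$ embeds unitally and equivariantly into $M$. Every projection of $\cR_1$ is then equivalent in $M$ to the image of a projection of $F$.
\end{lemma}

\pf If $\tau$ is the only trace, $M$ is the central sequence algebra of $\pi_\tau(A)''\cong\cR$ \cite{kr}. All outer actions of $G$ on $\cR$ are cocycle conjugate \cite{ocneanu}. So the extension of $\alpha$ absorbs the infinite tensor power of $\cR_1\overline{\otimes}\cR_G$, and the remote tensor factors give the embedding.

In general, \cite[Corollary B]{gardella} states that a strongly outer action of $G$ on a simple separable unital stably finite nuclear ${\cal Z}$-stable algebra is cocycle conjugate to its tensor product with the Bernoulli shift on $\bigotimes_G{\cal Z}$. This shift is conjugate to its infinite tensor power, so it embeds into $F$. The unit ball of $M$ is $\|\cdot\|_2$-complete by (F1), so $\cR_G\cong\cR_G\overline{\otimes}\cR_G$ embeds into $M$.

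Let $p\in\cR_1$ be a projection and $n\in{\bf N}$. By approximate divisibility and (F1), $F$ contains a unital finite-dimensional subalgebra $C$, with all summands of size at least $n$, whose image in $M$ commutes with $\cR_1$. Take a projection $e\in C$ whose normalized rank in each summand is within $1/n$ of the trace of $p$. Comparison in $\cR_1\otimes C$ gives $v\in M$ with $v^*v=p$ and $\|vv^*-e\|_2^2\le1/n$. Now apply (F1). \qed

We regard $KK^G$ as a triangulated category with countable direct sums \cite{mn}. For a subgroup $\Gamma$, induction is left adjoint to restriction, and it is also right adjoint if the index is finite. We use two further theorems.

\begin{list}{}{}
\item[(K1)] An even or odd cycle is zero in $KK^G$ if and only if, after adding a degenerate cycle, it is operator homotopic to a degenerate cycle (\cite{skandalis}, \cite[Remarques 5.11]{bs}; compare \cite{gs}).
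\item[(K2)] Since $G$ is amenable, $\C$ belongs to the localizing subcategory of $KK^G$ generated by the algebras induced from finite subgroups (\cite{hk}, \cite[Theorem 8.5]{mn}).
\end{list}

For separable $D$ we let $KK^\Gamma_*(D,J)$ be the inductive limit of $KK^\Gamma_*(D,J_0)$ over the separable $G$-invariant subalgebras $J_0\subset J$, and similarly for $F$. Any countably many $J_0$ lie in a common one. Hence this cohomological functor of $D$ takes countable direct sums to products.

For the next two lemmas let $X$ be a $G$-space, $B=C(X)$, and let $\theta:B\to\cR_1\subset M$ be an injective unital equivariant homomorphism. The trace of $\cR_1$ gives an invariant measure $\mu$ on $X$. Take a unital completely positive lift $\psi_0:B\to F$ of $\theta$, and take $e$ as in (F2) for the algebra generated by the translates of $\psi_0(B)$. Then
\[
\psi(b)=(1-e)\psi_0(b)+\mu(b)e
\]
is an equivariant unital completely positive lift. Put $J_0=C^*(\psi(B))\cap J$, and let $o(\theta)\in KK^G_1(B,J)$ be the class of the semisplit extension
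\begin{equation}\label{ext}
0\to J_0\to C^*(\psi(B))\to B\to0 .
\end{equation}
It is represented by the Stinespring module $B\otimes_\psi J_0$, together with the projection onto its summand $J_0$.

\begin{lemma}\label{absorb}
Let $J_1\subset J$ be a separable invariant subalgebra. Let $\sigma$ be a unital equivariant representation of $B$ on a countably generated equivariant Hilbert $J_1$-module $E$. Then there is an equivariant linear map $\iota:E\to J$ such that, for $\xi,\eta\in E$ and $b\in B$,
\[
\iota(\xi)^*\iota(\eta)=\langle\xi,\eta\rangle,\qquad
\psi(b)\iota(\xi)=\iota(\sigma(b)\xi),\qquad J_1\iota(\xi)=0 .
\]
\end{lemma}

\pf Fix a finite set $\Phi\subset G$ and a unital finite-dimensional subalgebra $B_0\subset B$ with minimal projections $p_i$. Choose a nonzero projection in $\cR_G$ whose $\Phi$-translates are orthogonal, and under it orthogonal nonzero projections $r_{ij}$, $j\in{\bf N}$. Lift $\theta(p_i)\otimes r_{ij}$ to a positive contraction $f_{ij}'\in F$. Take $e'$ as in (F2) for the algebra generated by $J_1$, $\psi(B)$ and all $\alpha_g(f'_{ij})$, and put $f_{ij}=(1-e')f'_{ij}$. Then the elements $\alpha_g(f_{ij})$, $g\in\Phi$, are orthogonal for distinct triples $(g,i,j)$. Moreover $J_1f_{ij}=0$ and $\psi(p_k)f_{ij}=\delta_{ki}f_{ij}$.

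Let $e\in J$ be a $G$-fixed positive contraction that is a unit for $J_1$. The image of $f_{ij}$ is a nonzero projection in a unital ${\rm II}_1$ subfactor of $M$. So (F3) gives $s_{ij}$ with $s_{ij}^*s_{ij}=e$ and $f_{ij}s_{ij}=s_{ij}$. By Kasparov's stabilization theorem, embed each $\sigma(p_i)E$ into $\ell^2(J_1)$, ignoring the action. Write $(\xi_{ij})_j$ for the image of $\sigma(p_i)\xi$, and put
\[
\iota_0(\xi)=\sum_{i,j}s_{ij}\xi_{ij},\qquad
\iota(\xi)=|\Phi|^{-1/2}\sum_{g\in\Phi}\alpha_g(\iota_0(g^{-1}\xi)).
\]
The first and third identities hold, and the second holds when $g^{-1}b\in B_0$ for all $g\in\Phi$. By orthogonality,
\[
\|\alpha_k(\iota(\xi))-\iota(k\xi)\|\le
2\,(|k\Phi\setminus\Phi|/|\Phi|)^{1/2}\|\xi\| .
\]
Choose $\Phi$ sufficiently invariant, then $B_0$ sufficiently large, and apply (F1) on a countable dense subset of $E$. \qed

\begin{lemma}\label{lift}
Suppose that
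\begin{list}{}{}
\item[{\rm (a)}] $o(\theta)=0$, and
\item[{\rm (b)}] the unit map $\C\to B$ induces a surjection $KK^G(B,J)\to KK^G(\C,J)$.
\end{list}
Then $\theta$ lifts to a unital equivariant homomorphism $B\to F$.
\end{lemma}

\pf We work over a separable invariant algebra $J_1$ with $J_0\subset J_1\subset J$. Whenever $J_1$ is enlarged, we tensor all modules with the new algebra. The module $J_0$ thus becomes the closed right ideal $I=\overline{J_0J_1}$. We compress all cycles by the image of the unit, so that their representations are unital.

By (a) and (K1), for large $J_1$ the Stinespring cycle plus a degenerate cycle is operator homotopic to a degenerate cycle. Modulo compact operators, this homotopy is a path of $G$-fixed projections commuting with $B$. Its ends are therefore equivalent through a $G$-fixed element commuting with $B$. Lifting that element, we obtain unital equivariant representations $\sigma,\rho$ of $B$ on modules $E_1,E_2$, and an operator
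\[
U:E=I\oplus E_1\to E_2 .
\]
Modulo compact operators, $U$ is unitary, is $G$-fixed, and intertwines $\Psi=\psi\oplus\sigma$ with $\rho$.

Forgetting $B$, the operator $U$ defines a class in $KK^G(\C,J_1)$. By (b), after enlarging $J_1$, its negative comes from an even $(B,J_1)$-cycle. Adding this cycle to $(\sigma,\rho,U)$, we may assume that the class is zero. By (K1), after adding the identity of some module $L$, we can join $U$ to a $G$-fixed unitary through operators that are unitary and $G$-fixed modulo compacts. We may replace $L$ by the larger module $L^2(X,\mu)\otimes L$. This carries a unital equivariant representation of $B$, which we add to both $\sigma$ and $\rho$.

Identify $E_2$ with $E$ by the $G$-fixed unitary. Lifting the path, we get a path of unitaries $u_t$ on $E$ with $u_1=1$, such that $u_0-U$ and all $g(u_t)-u_t$ are compact. Choose $0=t_0<\dots<t_l=1$ with $\|u_{t_i}-u_{t_{i+1}}\|<1/2$. Let $(h_i)$ be the piecewise linear partition of unity on $[0,1]$ with $h_i(t_j)=\delta_{ij}$. Let $(e_n)$ be an asymptotically $G$-fixed approximate unit of ${\cal K}(E)$ that asymptotically commutes with the $u_{t_i}$. Put
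\[
v_n=\sum_{i=0}^l h_i(e_n)u_{t_i}.
\]
Then $v_n-U$ is compact. For large $n$ the $v_n$ have uniformly bounded inverses, because the polygonal path $\sum h_i(t)u_{t_i}$ is invertible. Also $\|g(v_n)-v_n\|\to0$, because $u_{t_l}=1$ and $h_i(e_n)\to0$ strictly for $i<l$. Let $w_n$ be the unitary part of $v_n$ and put $\rho_n=w_n^*\rho(\cdot)w_n$. These unital representations are asymptotically equivariant, and $k_n(b)=\rho_n(b)-\Psi(b)$ is compact.

Take $\iota:E_1\to J$ from Lemma \ref{absorb}. The map $j(a,\xi)=a+\iota(\xi)$ from $E$ to $J$ preserves inner products. It therefore induces an equivariant homomorphism $\kappa:{\cal K}(E)\to J$, sending the rank one operator of $\zeta,\zeta'$ to $j(\zeta)j(\zeta')^*$. We have $\psi(b)\kappa(k)=\kappa(\Psi(b)k)$, and $\kappa(c\oplus0)=c$ for $c\in J_0$. Define
\[
\varphi_n(b)=\psi(b)+\kappa(k_n(b)).
\]
This is a unital self-adjoint linear lift of $\theta$, and
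\begin{align*}
\varphi_n(b)\varphi_n(b')
&=\psi(b)\psi(b')+\kappa\big(\rho_n(bb')-\Psi(b)\Psi(b')\big)\\
&=\psi(b)\psi(b')+\kappa(k_n(bb'))+\big(\psi(bb')-\psi(b)\psi(b')\big)
=\varphi_n(bb').
\end{align*}
The homomorphisms $\varphi_n$ are asymptotically equivariant, so (F1) finishes the proof. \qed

We now construct the $G$-space. Fix a family $\cH$ and a finite symmetric set $\Lambda\subset G\setminus\{1\}$, and put $q=(|\Lambda|+1)^2$. Make $G$ into a graph by joining $g$ to $gk$ for $k\in\Lambda$. A colouring $S\to\{1,\dots,q\}$ of a subset $S\subset G$ is {\sl admissible} if every connected monochromatic subset lies in a left coset of a member of $\cH$. A connected subset of $gH$ lies in a coset of $\langle\Lambda\cap H\rangle$, and there are only finitely many such groups. So these subsets have size at most a constant $n_0$, and admissibility is a local condition. An admissible colouring stays admissible if we give a new vertex a colour that none of its neighbours has.

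Let $X_S$ be the set of admissible colourings of $S$. From now on $X=X_G$, with $G$ acting by left translation, and $B=C(X)$. The subalgebras $B_S=C(X_S)$, for $S$ finite, have dense union in $B$. If $G_x$ is the stabilizer of $x\in X$, then $\langle G_x\cap\Lambda\rangle$ is connected and monochromatic. Hence
\begin{equation}\label{stab}
\langle G_x\cap\Lambda\rangle\in\cH\qquad(x\in X).
\end{equation}

\begin{lemma}\label{random}
There is an injective unital equivariant homomorphism $\theta:B\to\cR_G$.
\end{lemma}

\pf Give each $g\in G$ independently a uniformly distributed time in $[0,1]$ and a uniformly distributed proposed colour. Colour the vertices in order of time. A vertex takes its proposed colour if the result is admissible, and otherwise the least colour not used by an earlier neighbour. This decision depends only on earlier vertices within distance $n_0$. The probability that a given vertex starts a sequence of $l$ such steps with decreasing times is at most $c^l/l!$ for a constant $c$. So the rule almost surely defines a point of $X$, equivariantly.

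This gives $\theta:B\to L^\infty(([0,1]\times\{1,\dots,q\})^G)\subset\cR_G$. A given element of $X_S$, with $S$ finite, appears whenever it is proposed and all vertices of $S$ are earlier than all neighbours of $S$ outside $S$. That event has positive probability, so $\theta$ is injective. \qed

The next lemma is the combinatorial core of the proof. For proper colourings and trivial $H$, the vanishing of homology in it follows from \cite{engstrom}.

\begin{lemma}\label{marginal}
Let $H\in\cH$ and let $S=HS$ be finite and nonempty. Suppose that for each $H$-invariant $T\subsetneq S$ an integer-valued measure $m_T$ on $X_T^H$ is given, and that these are compatible under restriction of colourings. Then they are the marginals of an integer-valued measure on $X_S^H$.
\end{lemma}

\pf View invariant colourings as colourings of the quotient graph $H\backslash S$, with loops omitted. Let $v_0,\dots,v_n$ be its vertices. Their degrees are at most $d=|\Lambda|$. An orbit $Hg$ is a left coset of $g^{-1}Hg\in\cH$. So in the quotient graph, too, a new vertex may take any colour that no neighbour has.

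The elements of all the sets $X_T^H$, $T=HT\subset S$, are the simplices of an $n$-dimensional simplicial complex. Orient them by the order of the $v_i$. Compatibility says that $\sum_i(-1)^im_{S\setminus v_i}$ is a reduced $(n-1)$-cycle. An $n$-chain with this boundary is a measure with the required marginals. It is therefore enough to show that the reduced homology vanishes below degree $n$.

Divide the colours into $d+1$ palettes of size $d+1$. Assign a palette $C_v$ to each vertex so that neighbours get different palettes. Given a simplex $\sigma$, call $v$ {\sl foreign} if it is coloured from outside $C_v$. Let $c_v$ be the least colour of $C_v$ that no neighbour of $v$ has. A neighbour coloured from $C_v$ is foreign, so $c_v$ depends only on the restriction of $\sigma$ to its foreign vertices. Call $v$ {\sl free} if it is uncoloured or has colour $c_v$.

We may switch any free vertices between these two states. This preserves admissibility, all the $c_v$, and the set of free vertices. So the simplices fall into classes, each a Boolean lattice on its set of free vertices. Give $\sigma$ the weight
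\[
(\text{number of foreign vertices},\ \text{number of non-free vertices}),
\]
ordered lexicographically. Uncolouring a free vertex stays within the class, and uncolouring any other vertex lowers the weight. Thus the weight filters the augmented chain complex, and the quotients are direct sums of the complexes of single classes. Such a complex is acyclic if there is a free vertex. Otherwise the class consists of one colouring of all of $S$, which has degree $n$. \qed

We convert this into an equivariant splitting. For a finite group $H$, let ${\cal B}(H)$ be the Burnside category with images of idempotents adjoined. Its basic objects are the finite $H$-sets, and its morphisms are integer combinations of spans $Y\leftarrow Z\to Y'$. Sending such a span to the correspondence $C(Z)$ from $C(Y)$ to $C(Y')$ gives an additive functor ${\cal B}(H)\to KK^H$, compatible with restriction and induction (see \cite{da}).

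For $H'\subset H$ there is an additive functor $\Fix_{H'}$ from ${\cal B}(H)$ to finitely generated free abelian groups. It sends $Y$ to the group of integer functions on $Y^{H'}$, and a span to the matrix that counts the points of $Z^{H'}$. We write $H_T$ for the stabilizer in $H$ of a finite set $T\subset G$. Suppose that objects $D_T\in{\cal B}(H_T)$ are indexed by a finite $H$-set of such $T$ and correspond under conjugation. Then $\bigoplus_TD_T\in{\cal B}(H)$ denotes the sum of the $\Ind_{H_T}^HD_T$ over orbit representatives. Its image under $\Fix_{H'}$ is the sum of the $\Fix_{H'}D_T$ over the $H'$-invariant $T$.

\begin{lemma}\label{split}
Let $H\in\cH$. For the finite sets $S\subset G$ there are direct summands $D_S$ of $X_S$ in ${\cal B}(H_S)$, corresponding under conjugation by $H$, such that the natural morphism $\bigoplus_{T\subset S}D_T\to X_S$ is an isomorphism in ${\cal B}(H_S)$.
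\end{lemma}

Here $X_T\to X_S$ is the span that represents the inclusion $B_T\subset B_S$.

\medskip
\pf We first show that a morphism $f$ of ${\cal B}(\Gamma)$, with $\Gamma$ finite, has a left inverse if all $\Fix_{H'}f$ have one. The functor $\Fix_\Gamma$ is full, so there is $s$ with $\Fix_\Gamma(1-sf)=0$. Then $1-sf$ is a combination of spans without fixed points, that is, a sum of transfers ${\rm tr}_{H'}^\Gamma(v)$ from proper subgroups. By induction on $|\Gamma|$, the restriction of $f$ to $H'$ has a left inverse $r$. Hence ${\rm tr}_{H'}^\Gamma(v)={\rm tr}_{H'}^\Gamma(vrf)={\rm tr}_{H'}^\Gamma(vr)f$, and $1$ is a left multiple of $f$.

Now let $D_\emptyset$ be a point and use induction on $|S|$, treating one $S$ in each $H$-orbit. Consider $f:\bigoplus_{T\subsetneq S}D_T\to X_S$ and a subgroup $H'\subset H_S$. By the induction hypothesis, an integer-valued functional on the domain of $\Fix_{H'}f$ is the same as a compatible system of measures on the sets $X_T^{H'}$, for $T=H'T\subsetneq S$. Since $H'\in\cH$, Lemma \ref{marginal} shows that the transpose of $\Fix_{H'}f$ is surjective. Thus every $\Fix_{H'}f$ has a left inverse, and so has $f$. Let $D_S$ be a complement of its image. \qed

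If $S$ is nonempty, its stabilizer $G_S$ is finite. It need not belong to $\cH$, and then there may be no splitting over $G_S$. Condition (2) of Theorem \ref{main} will compensate for this.

For a subgroup $\Gamma\subset G$, a {\sl $\Gamma$-module} will mean a contravariant additive functor to abelian groups on the full subcategory of $KK^\Gamma$ with objects $c_0(\Gamma/H)$, where $H\in\cH$ and $H\subset\Gamma$. If $\cH$ is trivial, this is an ordinary module over $\Z\Gamma$. A $\Gamma$-algebra $D$ gives modules $\uK_*(D)$, with values
\[
KK_*^\Gamma(c_0(\Gamma/H),D)=K_*^H(D)=K_*(D\rtimes H).
\]
Call a countable direct sum $P$ of objects $c_0(\Gamma/H)$ and their suspensions {\sl free}. Then $\uK_*(P)$ is projective, and $KK^\Gamma_*(P,D)=\Hom(\uK_*(P),\uK_*(D))$ by Yoneda's lemma. Restriction of modules from $G$ to $\Gamma$ has a left adjoint $\Ind_\Gamma^G$, which preserves projectives. It is exact, because the Mackey formula gives
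\[
(\Ind_\Gamma^GL)(H)=\bigoplus_{g\in\Gamma\backslash G/H}L(\Gamma\cap gHg^{-1}).
\]

Complete the unit map to an exact triangle $\C\to B\to Q\to\C[1]$ in $KK^G$. For $H\in\cH$, Lemma \ref{split} and continuity of $K$-theory give
\begin{equation}\label{decomp}
K_0^H(B)=\bigoplus_{T}K_0^{H_T}(D_T),\qquad K_1^H(B)=0,
\end{equation}
where $T$ runs over representatives of the $H$-orbits of finite subsets of $G$. The term $T=\emptyset$ is $K_0^H(\C)$. Therefore $\uK_0(Q)=\uK_0(B)/\uK_0(\C)$ and $\uK_1(Q)=0$, and $Q\to\C[1]$ induces zero on $\uK_*$.

\begin{lemma}\label{extvan}
Assume {\rm (2)} of Theorem \ref{main}. Then $\Ext^i_G(\uK_0(Q),\uK_*(J))=0$ for $i\ge1$.
\end{lemma}

\pf Let $W_n\subset\uK_0(B)$ be the $G$-submodule generated by the images of $\uK_0(B_S)$ for $|S|\le n$. Thus $W_0=\uK_0(\C)$, and $W_n(H)$ is the part of (\ref{decomp}) with $|T|\le n$. For $S\ne\emptyset$, define the $G_S$-module
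\[
L_S={\rm coker}\Big(\uK_0\big(\textstyle\bigoplus_{T\subsetneq S}B_T\big)\to\uK_0(B_S)\Big).
\]
Its restriction to a subgroup $H\in\cH$ of $G_S$ is $\uK_0(D_S)$. This is projective, being a summand of $\uK_0(B_S)$. For $n\geq1$ the natural map
\[
\bigoplus_S\Ind_{G_S}^GL_S\to W_n/W_{n-1}
\]
is an isomorphism, where $S$ runs over representatives of the $G$-orbits of $n$-element sets. Indeed, at each $H\in\cH$ both sides are the part of (\ref{decomp}) with $|T|=n$.

Fix $S\ne\emptyset$ and put $\Gamma=G_S$. We claim that $\Ext^i_\Gamma(L_S,\uK_*(J))=0$ for $i\ge1$. Resolve $L_S$ by modules $\uK_0(P_i)$ with $P_i$ free. By Yoneda's lemma the $P_i$ form a complex in $KK^\Gamma$, and we must show that $KK_*^\Gamma(P_\bullet,J)$ is exact in positive degrees. A cocycle comes from a cocycle over some separable invariant $J_1\subset J$. By (2), Remark \ref{rem} and (F1), the inclusion of $J_1$ factors $\Gamma$-equivariantly as
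\begin{equation}\label{factor}
J_1\to C(Y)\otimes J_1\to J,\qquad Y=\textstyle\bigsqcup_r\Gamma/H_r,\quad H_r\in\cH,
\end{equation}
with $Y$ finite. The complex
\[
KK_*^\Gamma(P_\bullet,C(Y)\otimes J_1)=\textstyle\bigoplus_rKK_*^{H_r}(P_\bullet,J_1)
\]
is exact in positive degrees, because over $H_r$ the $P_i$ are free and resolve a projective module. This proves the claim.

By adjunction, all higher $\Ext$ groups of $W_n/W_{n-1}$ with values in $\uK_*(J)$ vanish. The horseshoe lemma gives a projective resolution of $\uK_0(Q)=\bigcup_nW_n/W_0$ that is filtered by resolutions of these quotients. Applying $\Hom(\cdot,\uK_*(J))$, we get the inverse limit of a tower of complexes with surjective maps, whose kernels are exact in positive degrees. A cocycle of positive degree can then be written as a coboundary stage by stage. \qed

\begin{lemma}\label{contract}
Assume {\rm (2)} of Theorem \ref{main}. If a separable $G$-algebra $D$ is zero in $KK^H$ for all $H\in\cH$, then $KK_*^G(D,J)=0$.
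\end{lemma}

\pf The objects $C$ with $KK^G_*(C\otimes D,J)=0$ form a localizing subcategory. By (K2) it suffices to show that it contains $\Ind_\Gamma^GC$ for every finite $\Gamma$ and every separable $\Gamma$-algebra $C$. So we must show that $KK_*^\Gamma(C\otimes D,J)=0$. By (\ref{factor}), each element of this group comes from
\[
KK_*^\Gamma(C\otimes D,C(Y)\otimes J_1)=\textstyle\bigoplus_rKK_*^{H_r}(C\otimes D,J_1),
\]
which is zero. \qed

\noindent Proof of Theorem \ref{main}.

Assume (2). We first show that
\begin{equation}\label{inj}
x\in KK_*^G(Q,J),\quad \uK_*(x)=0\quad\Longrightarrow\quad x=0 .
\end{equation}
We use a phantom tower as in \cite{meyer}. Put $Q_0=Q$ and choose exact triangles
\[
P_n\to Q_n\to Q_{n+1}\to P_n[1]
\]
with $P_n$ free and $\uK_*(P_n)\to\uK_*(Q_n)$ surjective. Up to grading, $\uK_*(Q_n)$ is an $n$-th syzygy of $\uK_0(Q)$. So Lemma \ref{extvan} gives $\Ext^1_G(\uK_*(Q_n),\uK_*(J))=0$.

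Suppose that $x_n\in KK_*^G(Q_n,J)$ induces zero on $\uK_*$, starting from $x_0=x$. Then $x_n$ vanishes on $P_n$, so it extends to a class $x_{n+1}$ on $Q_{n+1}$. As $\Ext^1$ vanishes, $\uK_*(x_{n+1})$ extends from $\uK_*(Q_{n+1})$ to $\uK_*(P_n[1])$. This extension comes from a class on $P_n[1]$. Subtracting its pullback from $x_{n+1}$, we arrange that $\uK_*(x_{n+1})=0$ without changing $x_n$. Hence $x$ factors through the homotopy colimit $Q_\infty$ of the $Q_n$.

The maps $Q_n\to Q_{n+1}$ vanish on $\uK_*$, so $\uK_*(Q_\infty)=0$. Let $H\in\cH$. Over $H$, the algebra $B$ is the inductive limit of the $B_S$ with $S=HS$, and $\mu$ gives equivariant conditional expectations onto them. So $B$ is their homotopy colimit \cite[Section 2.4]{mn}. It follows that $Q_\infty$ lies in the localizing subcategory of $KK^H$ generated by the $C(H/H')$. All its groups $K_*^{H'}$ vanish, so it is zero in $KK^H$. Lemma \ref{contract} now proves (\ref{inj}).

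Take $\cR_1=\cR_G$ and $\theta$ from Lemma \ref{random}. We check the hypotheses of Lemma \ref{lift}. If $y\in KK^G(\C,J)$, its composite with $Q\to\C[1]$ induces zero on $\uK_*$, and so vanishes by (\ref{inj}). Thus $y$ extends to $B$, which is (b).

Since $\psi(1)=1$, the class $o(\theta)$ vanishes on $\C$ and comes from some $x\in KK_1^G(Q,J)$. For $H\in\cH$, the map that $o(\theta)$ induces on $K_0^H(B)$ is, up to sign,
\[
K_0(B\rtimes H)\to K_0(\cR_1\rtimes H)\to K_0(M\rtimes H)
\stackrel{\partial}{\to}K_1(J\rtimes H).
\]
The Bernoulli shift is outer, so $\cR_1\rtimes H$ is a ${\rm II}_1$ factor, and its $K_0$-group is generated by projections of $\cR_1$. By Lemma \ref{tracial} these classes lift to $K_0(F\rtimes H)$. The composite is therefore zero. As $\uK_*(B)\to\uK_*(Q)$ is surjective, $\uK_*(x)=0$, and (\ref{inj}) gives (a).

We obtain a unital equivariant homomorphism $C(X)\to F$. Do this for an increasing sequence of sets $\Lambda$ exhausting $G\setminus\{1\}$, and make the ranges commute by (F1). By (\ref{stab}), the product of the resulting $G$-spaces satisfies Definition \ref{def}. \qed

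\begin{remark}{\rm
(1) Isotropy cannot be avoided in Corollary \ref{cor} (1). Let $\alpha$ be the Bernoulli shift on $\bigotimes_GM_{2^\infty}$ and let $g\ne1$ have finite order. Then $\alpha_g=\bigotimes{\rm Ad}\,u$, where $u$ is a cyclic permutation of tensor factors $\C^2$, so that ${\rm Tr}\,u=2$. Suppose that $\alpha_g$ permutes a partition of unity in $F$ and fixes none of its members. By the stability of these relations \cite{phillips}, such a partition exists in a finite tensor product. This forces ${\rm Tr}\,u^{\otimes n}=0$, which is false. So for this action $\cH$ must contain every finite cyclic subgroup.

(2) Beyond ${\cal Z}$-stability, approximate divisibility was used only for the last assertion of Lemma \ref{tracial}. If $A$ has a unique trace, it can be replaced by ${\cal Z}$-stability together with one projection in $F$ of trace strictly between $0$ and $1$. Commuting copies of that projection and (F1) give projections of every trace, and $M$ is a factor. Such a projection is also necessary. Without it, the trace gives a fixed point of $X$ in Definition \ref{def}, and then $\cH$ contains every finitely generated subgroup of $G$.}
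\end{remark}

\section{Towers}

We now express the $\cH$-Rohlin property by towers. For a finite set $\Lambda\subset G$, a nonempty finite set $S$ is {\sl $(\Lambda,\varepsilon)$-invariant} if $|\Lambda S\setminus S|\le\varepsilon|S|$.

\begin{theorem}\label{towers}
Suppose that $\alpha$ has the $\cH$-Rohlin property. This holds, with $\cH$ the family of all finite subgroups, whenever $\alpha$ is strongly outer. Let $\Lambda\subset G$ be finite and $\varepsilon>0$. Then there are $H_1,\dots,H_R\in\cH$, $(\Lambda,\varepsilon)$-invariant sets $S_r=S_rH_r$, and $H_r$-fixed projections $e_r\in F$ such that
\[
\sum_{r=1}^R\ \sum_{s\in S_r/H_r}\alpha_s(e_r)=1 .
\]
Moreover all the projections $\alpha_g(e_r)$, $g\in G$, commute.
\end{theorem}

We use the following theorem \cite{gl}. Let a countably infinite amenable group act on a nonempty compact zero-dimensional Hausdorff space. Let $W,U$ be clopen sets with $\nu(W)<\nu(U)$ for every invariant probability measure $\nu$. Then $W$ has a finite clopen partition $(W_j)$ such that suitable translates $g_jW_j$ are disjoint subsets of $U$.

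For a free $G$-space, the towers follow from this theorem and \cite{ks}. We follow the same plan of tiling most of the space and then absorbing the remainder, but we have to allow for isotropy.

\medskip
\pf It is enough to find the towers in the space $X$ of Definition \ref{def}. We may assume that $\varepsilon<1$ and that $\Lambda$ is symmetric, contains $1$ and generates $G$. A {\sl tower} is a triple $(S,H,V)$, where $H\in\cH$, the {\sl shape} $S=SH$ is finite and nonempty, $V$ is a nonempty $H$-invariant clopen set, and the {\sl levels} $sV$, $s\in S/H$, are disjoint.

Given a finite set $\Phi\neq\emptyset$ and $x\in X$, put $H=\langle G_x\cap\Phi^{-1}\Phi\rangle$. Then $(\Phi H,H,V)$ is a tower for every small $H$-invariant clopen neighbourhood $V$ of $x$. If $G$ is finite, we take $\Phi=G$, cover $X$ by finitely many such towers, and make them disjoint. So assume that $G$ is infinite.

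A tower can be {\sl refined} by a clopen partition of $X$. Cut $V$ according to which atoms contain the points $sx$, $s\in S$. Choose one piece $V'$ from each $H$-orbit of pieces, and let $H'\subset H$ be its stabilizer. The towers $(S,H',V')$ are disjoint and have the same union as $(S,H,V)$. Each of their levels lies in one atom.

Let $\eta>0$ and choose $\Phi$ with $\sum_{k\in\Lambda}|k\Phi\setminus\Phi|\le\eta^2|\Phi|$. Take finitely many towers $(\Lambda\Phi H_i,H_i,V_i)$ such that the $V_i$ cover $X$. We shrink a clopen set $Y$, starting from $Y=X$ and running through the indices $i$ periodically. At index $i$, refine the $i$-th tower by $\{Y,X\setminus Y\}$. For each resulting tower $(\Lambda\Phi H_i,H',V')$ put
\[
E=\{g\in\Lambda\Phi H_i\mid gV'\subset Y\}.
\]
Suppose that there is a nonempty set $S=SH'\subset E\cap\Phi H_i$ with
\begin{equation}\label{move}
|E\cap(\Lambda S\setminus S)|\le\eta|S| .
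\end{equation}
Then choose one such $S$, record the tower $(S,H',V')$, and delete $\Lambda SV'$ from $Y$.

If there is no such $S$, then $|E\cap\Phi h|\le\eta|\Phi|$ for every $h\in H_i$. To see this, put $w=\sum_{h'\in H'}1_{\Phi hh'}$ and $S_t=\{g\in E\mid w(g)\ge t\}$ for $t=1,2,\dots$. No nonempty $S_t$ satisfies (\ref{move}), and $EH'=E$. Hence
\[
\eta|H'|\,|E\cap\Phi h|=\eta\sum_t|S_t|
\le\sum_{k\in\Lambda}\sum_{g\in G}\big(w(g)-w(kg)\big)_+\le\eta^2|H'|\,|\Phi| .
\]
For fixed $x\in V_i$, the finite set $\{g\in\Lambda\Phi H_i\mid gx\in Y\}$ eventually stops decreasing. From then on there is no $S$ for the piece chosen from the $H_i$-orbit of the piece containing $x$. Thus eventually $|\{g\in\Phi\mid gx\in Y\}|\le\eta|\Phi|$. By compactness this holds for all $x$ at some finite stage, where we stop. Then $\nu(Y)\le\eta$ for every invariant probability measure $\nu$.

The recorded towers are disjoint. By (\ref{move}), the complement $W'$ of their union has $\nu(W')\le2\eta$. For a recorded tower $(S,H,V)$ and $s\in\Lambda S\setminus S$ we have $sV\subset W'$. Indeed, $sV$ misses $SV$. It misses the later towers because it has been deleted. It misses the earlier ones because their $\Lambda$-translates had been deleted, whereas $SV\subset Y$.

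So if $S$ is not $(\Lambda,\varepsilon)$-invariant, at least the proportion $\varepsilon/|\Lambda|$ of the levels of its tower lie in $\Lambda W'$. Such towers have total measure at most $2\eta|\Lambda|^2/\varepsilon$, and we discard them. If $\eta$ is small, the complement $W$ of the remaining towers satisfies $\nu(W)<\varepsilon/4$ for all $\nu$.

Since $G$ is infinite, each set $\Lambda S\setminus S$ contains a coset of $H$. So each remaining tower has $n\ge1/\varepsilon$ levels. Mark $\lceil\varepsilon n\rceil\le2\varepsilon n$ of them, and let $U$ be the union of all marked levels. Then $\nu(W)<\nu(U)$ for all $\nu$. Take $W_j$ and $g_j$ from the comparison theorem, and refine the towers by the sets $g_jW_j$. Whenever $s\in S$ and $sV\subset g_jW_j$, add $g_j^{-1}s$ to the shape $S$. The new shapes are still unions of cosets, and the levels now partition $X$. Each shape has grown by at most $2\varepsilon|S|$ elements, so it is $(\Lambda,(1+2|\Lambda|)\varepsilon)$-invariant. As $\varepsilon$ was arbitrary, this proves the theorem. \qed

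\section{Actions on UHF algebras}

In this section $A$ is a UHF algebra with trace $\tau$, and $(A_k)$ is an increasing sequence of unital matrix subalgebras with dense union. Every element of $F$ is represented by a sequence $x_n\in A\cap A_{k(n)}'$, with $k(n)\to\infty$ along $\omega$. These relative commutants are UHF algebras. It follows that $K_1(F)=0$, and that two projections over $F$ are equivalent exactly when their representing projections have equal traces for $\omega$-almost all $n$. In particular $\alpha$ acts trivially on $K_0(F)$. It also follows that three conditions on an integer $d\geq1$ are equivalent:
\[
[1]\in dK_0(F),\qquad M_d\text{ embeds unitally into }F,\qquad A\cong A\otimes M_{d^\infty}.
\]
When they hold, multiplication by $d$ is bijective on $K_*(J)$. This is because, by (F1), the inclusion of each separable $J_1\subset J$ factors through $M_d\otimes J_1$.

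\begin{theorem}\label{uhf}
For an action $\alpha$ of a countable amenable group on a UHF algebra, the following are equivalent.
\begin{list}{}{}
\item[{\rm (1)}] $\alpha$ has the Rohlin property.
\item[{\rm (2)}] The restriction of $\alpha$ to each cyclic subgroup has the Rohlin property.
\item[{\rm (3)}] If $g$ has infinite order, $\alpha_g$ is uniformly outer. If $g$ has order $n<\infty$, then $\alpha_g$ cyclically permutes $n$ projections of $F$ with sum $1$.
\end{list}
\end{theorem}

\pf Clearly (1) implies (2). Conditions (2) and (3) are equivalent by Remark \ref{rem} and Corollary \ref{cor} applied to $\Z$. Assume (2). Then $\alpha$ is strongly outer. We follow the proof of Theorem \ref{main} with $\cH$ trivial. The hypothesis on a finite subgroup $\Gamma$ entered in two places.

In Lemma \ref{extvan} we needed the vanishing of
\[
\Ext^i_{\Z\Gamma}(L_S,K_*(J))=H^i(\Gamma,\Hom_\Z(L_S,K_*(J)))\qquad(i\ge1),
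\]
where $L_S$ is free as an abelian group. If a prime $p$ divides $|\Gamma|$, the Rohlin projections of an element of order $p$ show that $[1]\in pK_0(F)$. So $|\Gamma|$ acts invertibly on $K_*(J)$, and these groups vanish.

In Lemma \ref{contract} we needed $KK_*^\Gamma(D,J)=0$ for every separable $\Gamma$-algebra $D$ that is zero in $KK$. For cyclic $\Gamma$ this follows from (\ref{factor}). For other $\Gamma$ we use induction on the order; such a reduction to cyclic subgroups appears in \cite{ak}. Let $V$ be the orthogonal complement of the constants in $\ell^2(\Gamma)$. As $\Gamma$ is not cyclic, each $h\in\Gamma$ fixes a nonzero vector of $V$. The Euler class of $V$ has character $\det(1-h|_V)$, so it is zero. By equivariant Bott periodicity, evaluation at the origin is zero in $KK^\Gamma(C_0(V),\C)$. Hence $\C$ is a retract of $C(S(V))$ in $KK^\Gamma$, where $S(V)$ is the unit sphere. This sphere is a finite $\Gamma$-complex with proper stabilizers. By induction $KK_*^\Gamma(C(S(V))\otimes D,J)=0$, and the assertion follows. \qed

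Finally we return to the periodic towers of \cite{nakamura}. For $m\in{\bf N}^N$ write $m\Z^N=m_1\Z\times\dots\times m_N\Z$ and $|m|=m_1\cdots m_N$.

\begin{theorem}\label{periodic}
Let $\alpha$ be a $\Z^N$-action on a UHF algebra $A$ such that $\alpha_g$ is uniformly outer for all $g\ne0$. Let $m^{(1)},\dots,m^{(R)}\in{\bf N}^N$ and put $d=\gcd(|m^{(1)}|,\dots,|m^{(R)}|)$. The following are equivalent.
\begin{list}{}{}
\item[{\rm (1)}] There are projections $e^{(r)}_g\in F$, for $1\le r\le R$ and $g\in\Z^N/m^{(r)}\Z^N$, with sum $1$ and with $\alpha_h(e_g^{(r)})=e^{(r)}_{g+h}$ for all $h\in\Z^N$.
\item[{\rm (2)}] $A\cong A\otimes M_{d^\infty}$.
\end{list}
In particular the two heights $(n,\dots,n)$ and $(n+1,\dots,n+1)$ are possible for every $n$.
\end{theorem}

\pf Condition (1) gives $[1]\in dK_0(F)$, and hence (2).

Assume (2). Put $G=\Z^N$, $G_r=m^{(r)}\Z^N$, $Y=\bigsqcup_rG/G_r$ and $B=C(Y)$. We may assume $|Y|>1$. Let $\cR_1$ be the tracial infinite tensor power of the matrix algebra on $\ell^2(Y)$, with the action given by the permutation representation. Let $\theta$ embed $B$ into the first factor. We verify the hypotheses of Lemma \ref{lift}. We use the natural isomorphism $KK_*^G(\C,D)\cong K_{*+N}(D\rtimes G)$ given by Poincar\'e duality for the torus, and the same isomorphism for each $G_r$.

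The representation $\ell^2(G/G_r)$ defines a class in $KK^G(B,\C)$. Its restriction to $\C$ is $|m^{(r)}|$, because every character of $G$ is homotopic to the trivial one. So the image of $KK^G(B,J)$ contains $d\,KK^G(\C,J)$. Multiplication by $d$ is bijective on $K_*(J)$, and hence on $K_*(J\rtimes G)$ by the Pimsner--Voiculescu sequence. This gives (b).

The class of the extension (\ref{ext}) becomes zero when $J_0$ is mapped into the middle algebra. So $o(\theta)$ lies in the kernel of
\[
KK_1^G(B,J)=\textstyle\bigoplus_rKK_1^{G_r}(\C,J)\to\bigoplus_rKK_1^{G_r}(\C,F).
\]
For (a) it is therefore enough that each $K_*(F\rtimes G_r)\to K_*(M\rtimes G_r)$ is surjective. Since $G_r\cong\Z^N$ acts strongly outerly, it suffices to treat $G$ itself.

Let ${\cal U}$ be the universal UHF algebra. All strongly outer $\Z^N$-actions on ${\cal U}$ are cocycle conjugate \cite[Theorem 5.4]{matui}. So $\alpha\otimes{\rm id}$ on $A\otimes{\cal U}\cong{\cal U}$ is cocycle conjugate to a product type action $\gamma$ given by diagonal unitaries. The cocycle commutes with $F$, so we get an equivariant embedding $F\to({\cal U}_\omega,\gamma)$. We show by induction on $k\le N$ that
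\[
\begin{array}{ll}
K_*(F\rtimes\Z^k)\to K_*({\cal U}_\omega\rtimes\Z^k)&\text{is injective, and}\\[1mm]
K_*(F\rtimes\Z^k)\to K_*(M\rtimes\Z^k)&\text{is surjective.}
\end{array}
\]
For $k=0$, injectivity follows from the description of $K_*(F)$ above. Surjectivity follows from Lemma \ref{tracial}, since $M$ is a ${\rm II}_1$ factor.

On any separable subalgebra of ${\cal U}_\omega$, each $\gamma_g$ is implemented by a $\gamma$-fixed unitary, represented by long finite tensor products of the diagonal unitaries. So the $(k+1)$-st generator acts trivially on $K_*({\cal U}_\omega\rtimes\Z^k)$. By the induction hypothesis it then acts trivially on $K_*(F\rtimes\Z^k)$ and on $K_*(M\rtimes\Z^k)$. The three Pimsner--Voiculescu sequences thus break into short exact sequences, and the five lemma gives both assertions for $k+1$.

This proves (a). Lemma \ref{lift} now gives a unital equivariant homomorphism $C(Y)\to F$, which is (1). \qed

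\end{document}
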